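\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Optimal quantization by the Weaire--Phelan structure:\\ a counterexample to Gersho's conjecture for general norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study high-rate vector quantization when the distortion is the $r$th power of a norm. Gersho's conjecture predicts that the optimal cells for a uniform source become congruent. We solve the high-rate, fixed-rate problem exactly for the norm $(|x|_\infty^2+\eps|x|_2^2)^{1/2}$ on $\R^3$, for every $r\ge1$ and all sufficiently small $\eps>0$. The optimal codebook is the nonlattice A15 arrangement that underlies the Weaire--Phelan foam. Every asymptotically optimal sequence of quantizers has two kinds of cells, in proportion $1:3$, which differ in volume and in distortion. Gersho's conjecture and the equal-distortion principle therefore fail for this norm, and Zador's fixed-rate and entropy-constrained constants are different. The constant for every nonzero R\'enyi order $\alpha\le1$ also differs from the fixed-rate one, which disproves a conjecture of Kreitmeier and Linder. For the Euclidean norm we show that Zador's two constants differ in every dimension $d\ge2$ once $r$ is large.
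\end{abstract}

\section{Introduction}

High-resolution theory describes the least distortion of a $d$-dimensional quantizer as its rate grows. By the theorems of Zador \cite{Zad63}, completed in \cite{BuWi82,GrLu00,GLL02}, the leading term is an explicit functional of the source times a constant. There is one constant $C_0$ for fixed-rate quantization and another, $C_1$, for entropy-constrained quantization. The theorems identify neither these constants nor the cells that achieve them.

Gersho \cite{Ger79} conjectured that the optimal cells for a uniform source become congruent copies of one space-filling shape. All cells would then contribute equally to the distortion, and if the conjecture holds under both rate constraints, then $C_0=C_1$; see \cite{GrNe98}. Gersho worked with the Euclidean norm. Graf, Luschgy and Pag\`es \cite[Section 1]{GLP12} state the conjecture in the setting of an arbitrary norm, together with the resulting predictions for the distortion and probability of each cell. They prove these predictions up to constant factors.

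A constraint on the R\'enyi entropy of order $\alpha$ interpolates between the two problems. Kreitmeier and Linder \cite{KrLi11} found the scalar asymptotics for $\alpha<1$. They conjectured a vector version in which the constant depends on $r$, $d$ and the norm, but not on $\alpha$. Bouchitt\'e, Jimenez and Mahadevan \cite{BJM11} made the same conjecture about the constant for the Euclidean norm. Bourne and Cristoferi \cite{BoCr21} confirmed it for $r=d=2$ and $\alpha\le0.583$, extending \cite{BPT14}.

Exact values are scarce. The constant $C_0$ is known when the unit ball tiles space by translations, because balls are then optimal cells \cite[Section 8]{GrLu00}. It is also known in the Euclidean plane, by the hexagon theorem of Fejes T\'oth \cite{Fej59}. In Euclidean $3$-space the body-centered cubic lattice is optimal among lattices \cite{BaSl83,BCR26,Luo26} and stable under small periodic perturbations \cite{AyIa26,LuXi26}, but its global optimality is open. We know of no earlier exact solution with $d\ge3$ for a norm whose ball does not tile.

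In this paper we give such a solution, and it contradicts the conjectures for general norms. For $r=2$ our distortion measure is the squared peak error plus a small multiple of the total squared error. The optimal codebook is the A15 arrangement, which Weaire and Phelan \cite{WePh94} used to refute Kelvin's conjecture on foams. Kashyap and Neuhoff \cite{KaNe01} tested this arrangement as a quantizer for Euclidean squared error and found it slightly worse than the body-centered cubic lattice. Our results do not decide the Euclidean squared-error case.

The mechanism is as follows. For the maximum norm every tiling by unit cubes is optimal. A Euclidean perturbation of size $\eps$ breaks the tie at order $\eps^2$, in favor of tilings whose axis-parallel sections are all brick walls. Only one tiling has this property, and it is not a lattice tiling. We then show that the perturbation does not move the optimal codepoints at all. This exactness is needed, since the two cell volumes differ only at order $\eps^2$. As in other crystallization proofs \cite{The06,BPT14}, we localize the energy and treat defects and ordered regions separately. A particular difficulty here is that whole columns of cubes can slide at very little cost.

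Section~\ref{sec_not} fixes notation and Section~\ref{sec_main} states the results. Section~\ref{sec_til} solves an extremal problem for cube tilings, and Section~\ref{sec_loc} connects it to quantization. Section~\ref{sec_per} derives a sharp lower bound for periodic codebooks, from which the main results follow in Section~\ref{sec_proof}. Section~\ref{sec_concl} discusses open questions. Three technical proofs are placed in the appendices.

\section{Preliminaries and notation}\label{sec_not}

Fix $r\ge1$ and a norm $\|\cdot\|$ on $\R^d$, and let $\lambda$ be Lebesgue measure. A quantizer is a Borel map $q:\R^d\to\R^d$ with countable range. Let $p_i$ be the nonzero probabilities of its cells under a source distribution $\mu$, and put
\[
D_\mu(q)=\int\|x-q(x)\|^r\,d\mu(x),\qquad H^\alpha_\mu(q)=\frac1{1-\alpha}\log\sum_ip_i^\alpha .
\]
For $\alpha=1$ the entropy is $-\sum p_i\log p_i$, and for $\alpha=-\infty$ it is $-\log\inf p_i$. Let $D^\alpha_\mu(R)=\inf\{D_\mu(q):H^\alpha_\mu(q)\le R\}$. With $U$ the uniform distribution on $[0,1]^d$, define for $\alpha\in[-\infty,1]$
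\[
\underline C_\alpha=\liminf_{R\to\infty}e^{rR/d}D_U^\alpha(R),\qquad
\overline C_\alpha=\limsup_{R\to\infty}e^{rR/d}D_U^\alpha(R).
\]
We write $C_\alpha$ when the two agree. Both are nonincreasing in $\alpha$, because $H^\alpha_\mu(q)$ is.

Let $|x|$ and $|x|_\infty$ be the Euclidean and maximum norms, and let $e_j$ be the coordinate vectors. Except in Theorems~\ref{thm_zador} and~\ref{thm_all}, we take $d=3$ and
\begin{equation}\label{norm}
\|x\|=\bigl(|x|_\infty^2+\eps|x|^2\bigr)^{1/2}.
\end{equation}

\begin{definition}
The A15 arrangement is the set
\[
\Lambda=2\Z^3+\bigl\{(0,0,0),\ (1,1,1),\ (\pm\tfrac12,1,0),\ (0,\pm\tfrac12,1),\ (1,0,\pm\tfrac12)\bigr\}.
\]
Its elements are called sites, and the class of a site is its residue modulo $2\Z^3$. Sites in $\Z^3$ have type A, and the others have type B.
\end{definition}

The set $\Lambda$ has density one. The type B sites lie at unit spacing on lines parallel to the axes. We call the sites on such a line of direction $e_j$ a \emph{$j$-column}. A site belongs to a $j$-column exactly when its $j$th coordinate is not an integer. Thus $\Lambda$ arises from $\Z^3$ by shifting three disjoint families of columns by $1/2$.

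The set $\Lambda$, and distances in the norm \eqref{norm}, are invariant under translations by $2\Z^3$, sign changes and cyclic permutations of the coordinates, and
\begin{equation}\label{iota}
\iota(x_1,x_2,x_3)=(1-x_1,\,1+x_3,\,1+x_2).
\end{equation}
The group generated by these maps is transitive on each type.

Let $V_a$ be the Voronoi cell of $a\in\Lambda$ for the norm \eqref{norm}. Two cells overlap in a null set, since $\|x-a\|^2-\|x-b\|^2$ is piecewise a nonzero polynomial. According to the type of $a$, denote $\lambda(V_a)$ by $v_A$ or $v_B$, and $\int_{V_a}\|x-a\|^rdx$ by $D_A$ or $D_B$. Then $\frac14v_A+\frac34v_B=1$, and the distortion of $\Lambda$ per unit volume is
\[
D^*=\tfrac14D_A+\tfrac34D_B=\frac18\int_{[0,2]^3}\min_{a\in\Lambda}\|x-a\|^r\,dx .
\]

The letters $c,C$ denote positive constants that depend only on $r$, as do the constants in $O(\cdot)$. In the proofs $\eps$ is sufficiently small. Unless a norm is displayed, distances in $\R^3$ are measured by $|\cdot|_\infty$.

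\section{Main results}\label{secmain}

We begin by recalling why the uniform source suffices at fixed rate.

\begin{theorem}[\cite{Zad63,BuWi82}, {\cite[Theorem 6.2]{GrLu00}}]\label{thm_zador}
For every norm on $\R^d$ the constant $C_0\in(0,\infty)$ exists. If $\mu$ has a finite moment of some order greater than $r$, and $f$ is the density of its absolutely continuous part, then
\[
\lim_{R\to\infty}e^{rR/d}D^0_\mu(R)=C_0\Bigl(\int f^{d/(d+r)}d\lambda\Bigr)^{(d+r)/d}.
\]
\end{theorem}

Our main theorem determines both the constant and the optimal cells for the norm \eqref{norm}.

\begin{theorem}\label{thm_main}
For every $r\ge1$ there is an $\eps_0>0$ such that the following hold for $0<\eps\le\eps_0$.
\begin{itemize}
\item[(i)] Every quantizer with at most $n$ codepoints satisfies $D_U(q)\ge n^{-r/3}D^*$, and $C_0=D^*$.
\item[(ii)] Let $q_n$ have at most $n$ codepoints, and suppose $n^{r/3}D_U(q_n)\to C_0$ along some sequence $n\to\infty$. Magnify the unit cube, its cells and the codepoints by $n^{1/3}$. Then there are $\eta_n\to0$ such that $n/4+o(n)$ cells differ from a translate of a type A cell by a set of volume at most $\eta_n$, and have $r$th moment about their codepoint within $\eta_n$ of $D_A$. The same holds for $3n/4+o(n)$ cells with B in place of A.
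\item[(iii)] We have $v_A<v_B$ and $D_A<D_B$. More precisely,
\[
v_A=1-\frac{\eps^2}{32}+O(\eps^3),\qquad v_B=1+\frac{\eps^2}{96}+O(\eps^3),\qquad D_B-D_A=\frac{\eps^2}{24\cdot2^r}+O(\eps^3).
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions,
\[
\overline C_\alpha<C_0\quad\text{for }\alpha\in(0,1],\qquad\qquad \underline C_\alpha>C_0\quad\text{for }\alpha\in[-\infty,0).
\]
\end{corollary}

For large $r$, a much simpler argument gives the first inequality for many other norms. Let $N(s)$ be the least number of balls of radius $s$ that cover $[0,1]^d$. The limit $\vartheta=\lim_{s\to0}N(s)\lambda(\{\|x\|\le s\})$ exists and is the translative covering density of the ball \cite[Section 10]{GrLu00}. For the Euclidean norm $\vartheta>1$ whenever $d\ge2$ \cite{Rog64}.

\begin{theorem}\label{thm_all}
Consider a norm on $\R^d$ with $\vartheta>1$, and let $\alpha\in(0,1]$. Then $\overline C_\alpha<C_0$ for all sufficiently large $r$.
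\end{theorem}

\begin{remark}
(a) By (ii) and (iii), the cells of optimal quantizers for $U$ have asymptotically neither a common shape and size, nor equal probabilities, nor equal distortions. Hence Gersho's conjecture and the two predictions in \cite[Section 1]{GLP12} fail for the norm \eqref{norm}, for every $r\ge1$ including $r=2$.

\noindent(b) The conjecture in \cite[Section 8]{KrLi11}, applied to $U$, says that $\overline C_\alpha$ is independent of $\alpha<1$. Corollary~\ref{cor} contradicts this at every $\alpha\ne0$. Theorem~\ref{thm_all} disproves the Euclidean conjecture of \cite{BJM11} in each dimension $d\ge2$.

\noindent(c) The normalized distortion of a tessellation by bounded congruent cells is at least $\underline C_{-\infty}$. To see this, restrict it to a large cube and merge the incomplete cells into nearby complete ones. So all tessellating quantizers, and in particular all lattice quantizers, lose at least a fixed factor, with or without entropy coding.

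\noindent(d) Changing the norm by a factor of at most $1+\eta$ changes each constant by a factor of at most $(1+\eta)^r$. The inequalities $\overline C_1<C_0<\underline C_{-\infty}$ therefore hold on an open set of norms, which includes smooth ones.
\end{remark}

\section{An extremal problem for cube tilings}\label{sec_til}

Write $Q_a=a+[-\frac12,\frac12]^3$. A set $Y\subset\R^3$ is a \emph{tiling} if the cubes $Q_a$, $a\in Y$, cover $\R^3$ and have disjoint interiors. Distinct $a,b\in Y$ are \emph{neighbors}, written $a\sim b$, if their \emph{contact} $F_{ab}=Q_a\cap Q_b$ has positive area. The contact is a rectangle with center $(a+b)/2$, some normal $e_j$, and side lengths $\ell_1,\ell_2\le1$. Put
\[
W_a=\sum_{b\sim a}\ell_1\ell_2(\ell_1^4+\ell_2^4).
\]
The set $\Lambda$ is a tiling. Its columns form the classical arrangement of square prisms called tetrastix in \cite{CBG08}, whose relation to the Weaire--Phelan structure is well known.

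\begin{lemma}\label{lem_til}
In every tiling $W_a\ge51/8$ for all $a$. Equality holds for all $a$ if and only if the tiling is a translate of $\Lambda$. The class of a site of $\Lambda$ is determined by the vectors to its neighbors.
\end{lemma}

\begin{proof}
\emph{1.} Cut $Q_a$ by a plane $x_k=\mathrm{const}$ that contains no face of a cube. The section is a square in a planar tiling by unit squares. Each of its sides is either \emph{whole}, meaning shared with one square, or \emph{split} into pieces of lengths $\frac12\pm\Delta$. Let $w$ be the sum of the fifth powers of the lengths of the whole sides and the pieces. Then $W_a=\sum_k\int w\,dx_k$.

If a side is split, the squares beyond it overhang both of its ends, so the two adjacent sides are whole. Hence some two opposite sides are whole. A split side contributes
\begin{equation}\label{split}
(\tfrac12+\Delta)^5+(\tfrac12-\Delta)^5=\tfrac1{16}+\tfrac52\Delta^2+5\Delta^4 .
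\end{equation}
Thus $w\ge17/8$, with equality exactly when two opposite sides are whole and the other two are bisected. This proves the inequality. All such sections of $\Lambda$ are brick walls with offset $\frac12$, so equality holds for $\Lambda$.

\emph{2.} Suppose equality holds for all $a$. Then the offsets of a neighbor parallel to the contact are $0$ or $\pm\frac12$. Divide $Q_a$ into eight octants. Across the outer face of an octant with normal $e_i$ lies a single neighbor. Write $i\to j$ at that octant if this neighbor has nonzero offset in direction $e_j$, where $j\neq i$. Let $\{i,j,k\}=\{1,2,3\}$. By step 1, exactly one of $i\to j$ and $j\to i$ holds at each octant, and the choice is constant on each side of the plane $x_k=a_k$. We call these data the \emph{pattern} of $a$. The pattern and the set of vectors to the neighbors determine each other.

If $k\to i$ at some octant, the neighbor across its $i$th face has no offset in direction $e_k$. That neighbor meets both sides of the plane $x_k=a_k$, so the pair $\{i,j\}$ has the same orientation at all octants. Consequently, if the orientation of $\{i,j\}$ is not constant, then $i\to k$ and $j\to k$ everywhere. This gives two \emph{axial} patterns for each axis $k$.

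Suppose instead that all three orientations are constant. We cannot have both $i\to j$ and $i\to k$. Indeed, the four neighbors across an $i$th face would then form a $2\times2$ block, and a section of this block would contain a square with two adjacent whole sides. So the pattern is one of two \emph{cyclic} ones. There are eight patterns in all.

\emph{3.} We show that the pattern of $a$ determines the patterns of its neighbors. Call two cubes \emph{twins} if they share a whole face. A cyclic cube has two neighbors across each face, and these are twins of each other. An axial cube has a twin at each end of its axis. Across each lateral face it has three neighbors, two of which are twins of each other.

A cube with a twin is therefore axial with known axis, and any one lateral contact then fixes its pattern. This settles the neighbors of $a$ that occur in pairs of twins. It also settles the twins of $a$, which are touched laterally by neighbors of $a$. Each remaining neighbor has a face covered by just two cubes, namely $Q_a$ and a twin of $Q_a$. It is therefore cyclic, and that face fixes its orientation.

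The neighbor graph is connected, so the position and pattern of one cube determine the tiling. Two sites of $\Lambda$ with the same pattern thus differ by a period of $\Lambda$. By inspection the periods are exactly $2\Z^3$. Hence the eight classes of $\Lambda$ carry the eight patterns, and the remaining assertions follow.
\end{proof}

A \emph{slide} is a field $t:\Lambda\to\R^3$ that vanishes at the type A sites and, on each column, is constant and parallel to that column.

\begin{lemma}\label{lem_slide}
If $t$ is a slide with $\sup|t_b|\le1/10$, then $\{b+t_b\}$ is a tiling with the same neighbor relation as $\Lambda$. In this tiling
\[
W_a\ge\tfrac{51}8+c\sum_{b\sim a}|t_b-t_a|^2 .
\]
\end{lemma}

\begin{proof}
The only cubes of $\Lambda$ that touch without being neighbors are of type A and do not move. If $a\sim b$ and $(t_b-t_a)_k\ne0$, then exactly one of $a,b$ lies in a $k$-column, so $|a_k-b_k|=\frac12$. The contacts therefore persist, with side lengths at least $3/10$. In every section that meets this contact in a segment parallel to $e_k$, the corresponding side is split with $|\Delta|=|(t_b-t_a)_k|$. Now apply \eqref{split}.
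\end{proof}

\section{The local energy of a codebook}\label{sec_loc}

\subsection{Definition}

Define $m$ by $m^{r/2}=(1+r/3)D^*$. We claim that
\begin{equation}\label{m}
m=\tfrac14+\tfrac5{12}\eps+O(\eps^2).
\end{equation}
On $Q_a$ the site $a$ is nearest, except in a shell of width $O(\eps)$ where using it costs an extra $O(\eps)$. Hence $D^*=\int_{Q_0}\|x\|^rdx+O(\eps^2)$. By homogeneity, $(1+r/3)\int_{Q_0}\|x\|^rdx$ is the mean of $(\frac14+\eps|x|^2)^{r/2}$ over a face of $Q_0$. The mean of $|x|^2$ over a face is $5/12$, which gives \eqref{m}.

Put $\nu=\frac r2m^{r/2-1}$ and $\varphi(s)=(m^{r/2}-s^{r/2})/\nu$, so that $\varphi(m)=0$ and $\varphi'(m)=-1$. For a nonempty locally finite set $X\subset\R^3$ define
\[
f_p(x)=\varphi(\|x-p\|^2),\qquad f^*=\max_{p\in X}f_p,\qquad \Psi=\sum_{p\in X}(f_p)_+-f^*\ \ge0 .
\]
The function $\Psi$ is positive exactly on the gaps and overlaps of the balls $\{\|x-p\|^2\le m\}$. Let $\beta=\int(f_0)_+\,d\lambda$, and note that $\beta\ge c$.

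Fix a smooth $\omega:\R\to[0,1]$ that is $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. The \emph{local energy} of $p\in X$ is
\[
E_p=\eps^{-2}\int\chi_p\Psi\,d\lambda,\qquad\text{where}\quad
\chi_p=\frac{\omega((f_p-f^*)/\eps)}{\sum_{p'\in X}\omega((f_{p'}-f^*)/\eps)} .
\]
Let $\kappa$ be the mean local energy of the eight classes of $\Lambda$. Since $\Psi=O(\eps)$ for $\Lambda$, we have $\eps^2\kappa=O(\eps)$.

Suppose $X$ is $L\Z^3$-periodic with $N$ points per period. Sums and counts over such a set are always taken over one period. Put $J(X)=\sum_p(E_p-\kappa)$. Since $\sum\chi_p=1$,
\begin{equation}\label{total}
\nu\eps^2\sum_pE_p=\nu\beta N-m^{r/2}L^3+\int_{[0,L]^3}\min_p\|x-p\|^rdx .
\end{equation}
For $\Lambda$ this reads $\nu\eps^2\kappa=\nu\beta-m^{r/2}+D^*$. Therefore
\begin{equation}\label{J}
\nu\eps^2J(X)=\int_{[0,L]^3}\min_p\|x-p\|^rdx-L^3D^*-\tfrac r3D^*(L^3-N).
\end{equation}
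Our aim is to prove $J\ge0$.

Call $X$ \emph{admissible} if every point of $\R^3$ is within distance $3$ of $X$, and distinct points of $X$ are at least $s_0$ apart. The constant $s_0=s_0(r)>0$ is chosen in the next proof.

\begin{lemma}\label{lem_adm}
Let $X$ be periodic with $L\ge10$. There is an admissible $X'$ with the same period, obtained by some number $k$ of insertions and deletions per period, such that $J(X)\ge J(X')+ck$.
\end{lemma}

\begin{proof}
If some $x_0$ is farther than $3$ from $X$, insert it periodically. On $\{f_{x_0}>0\}$ and its periodic copies, $\Psi$ drops from at least $c$ to $0$. It increases nowhere, so $\eps^2J$ decreases by at least $c$.

If there is no such $x_0$ but two points are closer than $s_0$, delete one of them periodically. The integral of $\sum(f_p)_+$ over a period drops by $\beta$. The function $f^*$ drops by at most $Cs_0$, on a set of bounded volume per period. So $\eps^2J$ decreases by at least $\beta-Cs_0-\eps^2\kappa$, which is at least $c$ if $s_0$ is small.

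By \eqref{J}, $J$ is bounded below for fixed $L$. Hence the procedure stops.
\end{proof}

The local energy has finite range. Suppose $|x-p|_\infty\ge\rho\ge1$, and the point of the segment $[p,x]$ at distance $\rho$ from $p$ is within $3\rho/4$ of some $p'\in X$. Then $\|x-p'\|\le\|x-p\|-1/5$, and so $\chi_p(x)=0$. For admissible sets this applies with $\rho=4$.

For $X=\{b+u_b:b\in\Lambda\}$ with $\sup|u_b|\le1/100$, it applies with $\rho=1$. In this case we write $E_a(u)$ for the local energy of $a+u_a$. It depends only on the restriction of $u$ to $S_a=\{b\in\Lambda:|b-a|_\infty\le2\}$. It is unaffected by changes of $X$ beyond distance $9/4$ from $a$.

\subsection{The limit \boldmath$\eps\to0$}

For neighbors $a\sim b$ in a tiling and $s\in\R$, define
\[
g_{ab}(y)=s+|y-a|^2+|y-b|^2-\tfrac56,\qquad P_{ab}(s)=\frac18\int_{F_{ab}}g_{ab}(y)^2dy,
\]
and set $P_{ab}(\pm\infty)=\infty$. We have $|y-a|^2+|y-b|^2=2|y-\frac{a+b}2|^2+\frac12|a-b|^2$ and $|a-b|^2=1+(1-\ell_1)^2+(1-\ell_2)^2$. On a centered interval of length $\ell$, the function $y^2$ has mean $\ell^2/12$ and variance $\ell^4/180$. It follows that
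\begin{equation}\label{P}
P_{ab}(s)=\ell_1\ell_2\Bigl[\frac{\ell_1^4+\ell_2^4}{360}+\frac{(s+h(\ell_1)+h(\ell_2))^2}8\Bigr],\qquad h(\ell)=\frac{(2\ell-1)(\ell-1)}3 .
\end{equation}
Note that $h(\frac12)=h(1)=0$. By Lemma~\ref{lem_til}, for any numbers $s_{ab}$,
\begin{equation}\label{Estar}
\sum_{b\sim a}P_{ab}(s_{ab})\ge E_*:=\frac{51}{8\cdot360}=\frac{17}{960}.
\end{equation}
Equality holds for all $a$ exactly when the tiling is a translate of $\Lambda$ and all $s_{ab}$ vanish.

The next lemma is proved in Appendix~\ref{appA}.

\begin{lemma}\label{lem_liminf}
Let $\eps_n\to0$, and let admissible sets $X_n$ converge locally to $Y$. For $a\in Y$ let $a^n\in X_n$ converge to $a$. If $\eps_n^2E_{a^n}\to0$ for every $a$, then $Y$ is a tiling. Pass to a subsequence along which, for each contact with normal $e_j$, the quantity $(|b_j^n-a_j^n|-1)/\eps_n$ has a limit $s_{ab}\in[-\infty,\infty]$. Then
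\[
\liminf_{n\to\infty}E_{a^n}\ge\sum_{b\sim a}P_{ab}(s_{ab}).
\]
\end{lemma}

\subsection{Expansion at the A15 arrangement}

Close to $\Lambda$ we need a finer estimate, in which slides may be much larger than all other displacements. Its proof is in Appendix~\ref{appB}.

\begin{lemma}\label{lem_exp}
There is a $\delta_0=\delta_0(r)>0$ with the following property. Let $u=t+\eps w$, where $t$ is a slide. Let $z$ be the restriction of $(t,w)$ to $S_a$, and assume $|z|\le\delta_0$. Let $P^t_{ab}$ refer to the tiling $\{b+t_b\}$, and put $s_{ab}=(b-a)_j(w_b-w_a)_j$ for a contact with normal $e_j$. Then
\[
E_a(u)=\sum_{b\sim a}P^t_{ab}(s_{ab})+\rho_a+l_a\cdot z+O(\eps|z|^2),
\]
where $\rho_a$ and $l_a$ do not depend on $z$, and $|\rho_a|+|l_a|\le C\eps$.
\end{lemma}

The sum in the lemma is a polynomial in $z$ with a local minimum $E_*$ at $z=0$. Hence $E_a(0)=E_*+\rho_a$, and $\kappa=E_*+O(\eps)$. Taking $t=0$ shows that $E_a$ is differentiable at $u=0$, with derivative bounded uniformly in $\eps$. By the chain rule, $l_a\cdot z=E_a'(0)u$.

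In \eqref{P} we have $|h(\ell_i)|\le C|t_b-t_a|$. Together with Lemma~\ref{lem_slide}, this shows that the sum is at least $E_*+c\sum_b(|t_b-t_a|^2+s_{ab}^2)$. We conclude that
\begin{equation}\label{coercive}
E_a(u)\ge E_a(0)+E_a'(0)u+c\sum_{b\sim a}\bigl(|u_b-u_a|^2+s_{ab}^2\bigr)-C\eps|z|^2 .
\end{equation}

The linear terms will be handled by telescoping. For $a\in\Lambda$ let $\theta_a=2^{-\#\{j:|a_j|=1\}}$ if $|a|_\infty\le1$, and $\theta_a=0$ otherwise. These weights sum to one over each class. Put
\[
\mathcal L(u)=\sum_a\theta_aE_a'(0)u .
\]
By a \emph{null difference} we mean a functional that vanishes on all slides and has the form
\[
u\mapsto\Phi(u_{\cdot+g})-\Phi(u),\qquad\text{where } g\in2\Z^3\text{ and }\Phi(u)=(u_{b'}-u_b)_j .
\]

\begin{lemma}\label{lem_null}
The functional $\mathcal L$ is a linear combination of finitely many null differences. These can be chosen independently of $\eps$, with coefficients bounded uniformly in $\eps$.
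\end{lemma}

\begin{proof}
The functional $\mathcal L$ has bounded coefficients and lies in a fixed finite-dimensional space. It is therefore enough to show that $\mathcal L\equiv0$ modulo the span of the null differences. Write $\mathcal L=\mathcal L_1+\mathcal L_2+\mathcal L_3$, where $\mathcal L_j$ involves only $j$th components. By cyclic symmetry it suffices to treat $\mathcal L_1$.

The coefficients of $\mathcal L_1$ are odd under $x_1\mapsto-x_1$. They thus sum to zero on each line parallel to $e_1$. So $\mathcal L_1$ is a combination of the functionals $\partial_b(u)=(u_{b^+}-u_b)_1$, where $b^+$ is the next site on the line. Here $b^+=b+e_1$ in a $1$-column, and $b^+=b+2e_1$ otherwise.

Every $\partial_b$ vanishes on slides, so $\partial_{b+g}\equiv\partial_b$ for $g\in2\Z^3$. Taking $\Phi(u)=(u_b-u_0)_1$ and $g=2e_1$ gives $(u_{b+2e_1}-u_b)_1\equiv\partial_0(u)$ for every $b$. Hence
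\[
\mathcal L_1\equiv\tau\partial_0+\tau'\partial_{b^*},\qquad b^*=(\tfrac12,1,0),
\]
for some real $\tau,\tau'$.

Null differences vanish on periodic fields and on linear fields. For such a field $u$, the number $\mathcal L(u)$ is the derivative at $s=0$ of the total energy of one period of $\{b+su_b\}$.

First let $u=e_1$ on the class of $b^*$ and $u=0$ elsewhere. The symmetry \eqref{iota} preserves this class and exchanges $s$ with $-s$. Thus $\mathcal L_1(u)=0$, and $\tau'=0$.

Next let $u_b=b$. By \eqref{total}, $\mathcal L(u)$ is proportional to $(r+3)D^*-3m^{r/2}$, which is zero. Since $\mathcal L_1(u)=\mathcal L(u)/3$, we get $\tau=0$.
\end{proof}

\section{A sharp inequality for periodic codebooks}\label{sec_per}

Call $v=b-a$ a \emph{contact vector} if $a\sim b$ in $\Lambda$. Let $j(v)$ be its unique coordinate of absolute value one. For $p\in X$ define
\[
\zeta_p^2=\sum\Bigl(|p'-p-v|^2+\eps^{-2}(p'-p-v)_{j(v)}^2\Bigr),
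\]
where the sum is over $p'\in X$ and contact vectors $v$ with $|p'-p-v|\le1/10$. An integer $K$ and a number $\delta\le1/100$ will be fixed shortly.

\begin{definition}
A point $p\in X$ is good, with the class of $a\in\Lambda$, if there is a bijection $b\mapsto p_b$ from $\{b\in\Lambda:|b-a|_\infty\le K\}$ onto $\{p'\in X:|p'-p|_\infty\le K+\frac14\}$ such that $p_a=p$ and, for all these $b$,
\[
|u^p_b|\le\delta\quad\text{and}\quad\zeta_{p_b}\le\delta,\qquad\text{where } u_b^p=p_b-p-(b-a).
\]
We then put $Z_p^2=\sum_b\zeta_{p_b}^2$.
\end{definition}

The labels $b-a$ are found by rounding $p_b-p$ to $\frac12\Z^3$. By Lemma~\ref{lem_til} the class is unique. Moreover, if $|b-a|_\infty\le K-2$ and $p_b$ is also good, then it has the class of $b$, and the two labelings agree where both are defined.

We now choose $K$ and $\delta$. Let $S$ be a finite set of sites, symmetric about $0$, that contains all $S_a$ with $\theta_a>0$ and all sites and periods occurring in Lemma~\ref{lem_null}. Consider the chain
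\[
(0,0,0),\quad(1,0,\tfrac12),\quad(0,\tfrac12,1),\quad(1,1,1).
\]
Its images under sign changes and periods connect all sites with integer first coordinate, using only contacts with normal $e_1$. The same holds for the other coordinates.

Take $K$ so large that $S$, and the chains of this kind joining its elements to $0$, lie within distance $K-2$ of $0$. Let $p$ be good with $a=0$, and let $b\in S$. If $b_j\in\Z$, then $|(u^p_b)_j|\le C\eps Z_p$. Along a $j$-column, $(u^p_b)_j$ is $O(Z_p)$ and varies by $O(\eps Z_p)$. Hence, on $S$,
\begin{equation}\label{decomp}
u^p=t+\eps w\quad\text{with $t$ a slide and}\quad|t|+|w|\le CZ_p\le C\delta .
\end{equation}
Fix $\delta$ so small that Lemma~\ref{lem_exp} applies.

\begin{proposition}\label{prop}
For all sufficiently small $\eps$, every admissible periodic set $X$ satisfies
\[
J(X)\ge c\Bigl(\#\{p:\ p\text{ is not good}\}+\sum_{p\text{ good}}\zeta_p^2\Bigr).
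\]
\end{proposition}

\begin{proof}
\emph{Step 1: compactness.} We first record two facts.
\begin{itemize}
\item[(a)] There are $\gamma>0$ and $K_1\ge2$ such that, for small $\eps$, a point $p$ is good whenever all points within distance $K_1$ of it have local energy at most $E_*+\gamma$.
\item[(b)] For each $\eta>0$ there is a $K_2$ such that, for $\eps$ small in terms of $\eta$, we have $E_p\ge E_*-\eta$ whenever all points within distance $K_2$ of $p$ have local energy at most $1/\eps$.
\end{itemize}
If either failed, there would be counterexamples with $p=0$, $\eps_n\to0$ and radii tending to infinity, and in case (a) with $\gamma_n\to0$. A subsequence of these admissible sets converges locally, and Lemma~\ref{lem_liminf} applies. In case (b) this contradicts \eqref{Estar}. In case (a) equality holds in \eqref{Estar} at every point. The limit is then a translate of $\Lambda$ with all $s_{ab}=0$, so $p$ is eventually good, again a contradiction.

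Call $p$ a \emph{defect} if $E_p>E_*+\gamma$, and let $N_d$ be the number of defects. Call $p$ \emph{regular} if there is no defect within distance $K_1$. Regular points are good. By admissibility, at most $CN_d$ points are not regular.

An \emph{anchor} is a regular point of class $0$. For $p'\in X$, let $\Theta_{p'}$ be the sum of $\theta_a$ over all pairs of an anchor $p\in X$ and a site $a$ with $p_a=p'$. By consistency of the labelings, $0\le\Theta_{p'}\le1$, and $\Theta_{p'}=1$ if all points within distance $2$ of $p'$ are regular. So $\Theta_{p'}<1$ for at most $CN_d$ points. At a defect, $\Theta_{p'}=0$.

Split $J=J_1+J_2$, where
\[
J_1=\sum_p(1-\Theta_p)(E_p-\kappa),\qquad J_2=\sum_{p\text{ anchor}}\ \sum_a\theta_a(E_{p_a}-\kappa).
\]

\emph{Step 2: the defects.} Recall that $\kappa=E_*+O(\eps)$. Each defect contributes at least $\gamma-C\eps$ to $J_1$. By (b), every other nonzero term is at least $-\eta-C\eps$, unless its point is within $K_2$ of a point of energy greater than $1/\eps$. In that case the term is at least $-1$.

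A point of energy greater than $1/\eps$ is a defect. For small $\eps$, its own term pays for all points within distance $K_2$ and still leaves $\gamma$. Hence $J_1\ge(\gamma-C\eta-C\eps)N_d$, with $C$ independent of $\eta$. Choosing first $\eta$ and then $\eps$ small, we obtain
\begin{equation}\label{J1}
J_1\ge\tfrac12\gamma N_d .
\end{equation}

\emph{Step 3: the ordered region.} Put $A=\sum_p\Theta_p\zeta_p^2$. Each point occurs in the labelings of boundedly many anchors, so
\begin{equation}\label{Z}
\sum_{p\text{ anchor}}Z_p^2\le C(A+N_d).
\end{equation}
For $u=u^p$ the sum in \eqref{coercive} equals $\zeta_{p_a}^2$. Also $\sum_a\theta_a(E_a(0)-\kappa)=0$. Thus \eqref{coercive}, \eqref{decomp} and \eqref{Z} give
\begin{equation}\label{J2}
J_2\ge cA-C\eps(A+N_d)+\sum_{p\text{ anchor}}\mathcal L(u^p).
\end{equation}

\emph{Step 4: the linear term.} Consider one null difference from Lemma~\ref{lem_null}. For an anchor $p$, write $y_p=\Phi(u^p)$ and $y_p'=\Phi(u^p_{\cdot+g})$. Since the null difference vanishes on slides, \eqref{decomp} yields
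\[
|y_p|+|y_p'|\le CZ_p,\qquad|y_p'-y_p|\le C\eps Z_p .
\]
If $p_g$ is an anchor, then $y_p'=y_{p_g}$. The map $p\mapsto p_g$ is a bijection between two sets of anchors, each of which omits at most $CN_d$ anchors.

Let $[y]$ denote $y$ truncated to the interval $[-\sqrt\eps,\sqrt\eps]$. Telescoping gives
\[
\Bigl|\sum_{p\text{ anchor}}\bigl([y_p']-[y_p]\bigr)\Bigr|\le C\sqrt\eps\,N_d .
\]
Truncation changes the difference $y_p'-y_p$ only if $Z_p\ge c\sqrt\eps$. In that case the change is at most $C\eps Z_p\le C\sqrt\eps Z_p^2$. By \eqref{Z} and Lemma~\ref{lem_null},
\[
\Bigl|\sum_{p\text{ anchor}}\mathcal L(u^p)\Bigr|\le C\sqrt\eps\,(A+N_d).
\]
Combining this with \eqref{J1} and \eqref{J2}, we get $J\ge c(A+N_d)$ for small $\eps$. Finally, at most $CN_d$ points are not good, and $\sum_{p\text{ good}}\zeta_p^2\le A+CN_d$.
\end{proof}

\section{Proof of main results}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
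Part (iii) is a direct computation, given in Appendix~\ref{appC}. We prove (i) and (ii) here.

\emph{Step 1.} Let $q$ have at most $n$ codepoints, and magnify by $L=n^{1/3}$. Let $X$ be the codebook plus $L\Z^3$. It has $N\le n$ points per period. By \eqref{J},
\begin{equation}\label{three}
\begin{split}
\int_{[0,L]^3}\|x-q(x)\|^rdx-nD^*
={}&\int_{[0,L]^3}\Bigl(\|x-q(x)\|^r-\min_{p\in X}\|x-p\|^r\Bigr)dx\\
&+\tfrac r3D^*(n-N)+\nu\eps^2J(X).
\end{split}
\end{equation}
Lemma~\ref{lem_adm} and Proposition~\ref{prop} give $J(X)\ge0$; if $L<10$, apply them to a multiple of the period. So all three terms on the right are nonnegative, which is the inequality in (i).

Conversely, for even $L$ the nearest-site quantizer on $[0,L]^3$ has mean distortion $D^*$ and uses $L^3+O(L^2)$ sites. Hence $C_0=D^*$.

\emph{Step 2.} Under the hypothesis of (ii), each term in \eqref{three} is $o(n)$. The set $X'$ of Lemma~\ref{lem_adm} then differs from $X$ in $o(n)$ points per period, and $J(X')=o(n)$. By Proposition~\ref{prop} and Markov's inequality, there are $n-o(n)$ points $p\in X\cap[0,L)^3$ with the following properties, uniformly in $p$:
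\begin{itemize}
\item $p$ is farther than $K+1$ from the boundary of the cube and from every point at which $X$ and $X'$ differ;
\item $p$ is good and $Z_p=o(1)$;
\item the integral in the first term on the right of \eqref{three}, restricted to the Voronoi cell of $p$, is $o(1)$.
\end{itemize}

Let such a point have the class of $a$, and translate it to $a$. The nearby points of $X$ then converge to the sites of $\Lambda$. On a compact set where $a$ is the unique nearest site, every other point of $X$ is eventually worse than $p$ by a fixed margin. Hence $q_n=p$ on $V_a-a+p$, outside a set of volume $o(1)$.

The maps $p\mapsto p_b$ match any two classes up to $o(n)$ points, so each class has $n/8+o(n)$ members. The portions of cells just found therefore have total volume $n-o(n)$ and total $r$th moment $nD^*-o(n)$. The rest of the cube has volume $o(n)$ and contributes $o(n)$ to the distortion. Another application of Markov's inequality proves (ii).
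\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By monotonicity in $\alpha$ we may assume $-\infty<\alpha<1$. Put $\sigma_\alpha=\frac14v_A^\alpha+\frac34v_B^\alpha$. Since $v_A\ne v_B$, Jensen's inequality gives $\sigma_\alpha<1$ for $0<\alpha<1$ and $\sigma_\alpha>1$ for $\alpha<0$.

Let $0<\alpha<1$. For even $L$, the nearest-site quantizer scaled from $[0,L]^3$ to the unit cube has distortion $L^{-r}C_0$. Its cell probabilities satisfy $\sum p_i^\alpha=L^{3(1-\alpha)}(\sigma_\alpha+o(1))$. The entropies for consecutive even $L$ differ by $o(1)$, so
\[
\overline C_\alpha\le\sigma_\alpha^{r/(3-3\alpha)}C_0<C_0 .
\]

Let $\alpha<0$, and suppose $\underline C_\alpha=C_0$. Then there are rates $R\to\infty$ and quantizers with $H^\alpha_U(q)\le R$ and $e^{rR/3}D_U(q)\to C_0$. They have at most $n=\lfloor e^R\rfloor$ cells of positive probability, so Theorem~\ref{thm_main}(ii) applies. Keeping only the cells described there, we get
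\[
e^{(1-\alpha)R}\ge\sum p_i^\alpha\ge n^{1-\alpha}(\sigma_\alpha-o(1)).
\]
This is impossible because $\sigma_\alpha>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_all}]
We compare both constants with the problem of bounded error, whose entropy version goes back to Posner and Rodemich \cite{PoRo69}. In this proof all distances refer to the given norm, scaled so that the unit ball has volume one. We may assume $\alpha<1$.

Cover the cube by $N(s)$ balls of radius $s$, and choose a maximal disjoint subfamily. Tripling its radii gives a covering, so it has at least $(3s)^{-d}$ members. Only $o(s^{-d})$ of them meet the boundary of the cube. Put $\pi_0=3^{-d}$. Use $(\pi_0+o(1))s^{-d}$ of the interior members as whole cells, and distribute the rest of the cube among the other balls. The distortion is at most $s^r$. By concavity,
\[
\sum p_i^\alpha\le(1+o(1))(\vartheta's^{-d})^{1-\alpha},\qquad\text{where}\quad(\vartheta')^{1-\alpha}=\pi_0+(\vartheta-\pi_0)^{1-\alpha}(1-\pi_0)^\alpha .
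\]
Hence $\overline C_\alpha^{\,d/r}\le\vartheta'$ for every $r$. Since $\vartheta>1$, H\"older's inequality is strict here and gives $\vartheta'<\vartheta$.

Now take an optimal $n$-point codebook, with distortion $s^r$, and fix $\eta>0$. Among the points of the cube farther than $(1+2\eta)s$ from the codebook, choose a maximal $2\eta s$-separated set. The open balls of radius $\eta s$ about these points are disjoint. For small $s$, each meets the cube in volume at least $c'(\eta s)^d$, with $c'$ depending only on the norm. They lie where the error exceeds $(1+\eta)s$, and this part of the cube has volume at most $(1+\eta)^{-r}$. Adding the chosen points to the codebook gives
\[
N((1+2\eta)s)\le n+\frac{(1+\eta)^{-r}}{c'(\eta s)^d}.
\]
Multiply by $s^d$, and let $n\to\infty$, then $r\to\infty$, then $\eta\to0$. We obtain $\liminf_{r\to\infty}C_0^{d/r}\ge\vartheta>\vartheta'$.
\end{proof}

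\section{Concluding remarks}\label{sec_concl}

For the norm \eqref{norm} with small $\eps$, the optimal high-rate quantizer is periodic but has two different cells. Congruence of cells, equality of cell distortions, and equality of Zador's constants are therefore not general principles of high-resolution theory. A proof of any of them for Euclidean squared error would have to use special properties of that distortion measure.

Several questions remain. Our threshold $\eps_0$ comes from a compactness argument and is not explicit. As $\eps\to\infty$, the rescaled norm becomes Euclidean, and $\Lambda$ is then worse than the body-centered cubic lattice \cite{KaNe01}. So the optimal structure changes at least once along this family of norms, and it would be interesting to locate the change. We have separated the R\'enyi constants from $C_0$ without determining them. A natural candidate for the optimum is $\Lambda$ with a different weight attached to each of the two types. Finally, the exact solution uses dimension three through Lemma~\ref{lem_til}. The corresponding extremal problem for cube tilings makes sense in every dimension, and its solution would be the first step towards exact results for $d\ge4$.

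\appendix

\section{Proof of Lemma~\ref{lem_liminf}}\label{appA}

\emph{1.} The function $f_{a^n}$ converges locally uniformly to a function that is positive in the interior of $Q_a$, zero on its boundary, and negative outside. The functions $\Psi$ also converge locally uniformly. Since $\chi_p$ has bounded range, the hypothesis implies that the integral of $\Psi$ over any bounded set tends to zero. The limit of $\Psi$ therefore vanishes identically. This says that the cubes cover $\R^3$ and have disjoint interiors.

\emph{2.} Fix $b\sim a$, say with $b_j=a_j+1$, and write $s=s_{ab}$. Let $y$ be in the relative interior of $F_{ab}$ and let $\tau\in\R$. Let $x$ be the point with the same tangential coordinates as $y$ and with $x_j=(a^n_j+b^n_j)/2+\eps_n\tau$. For large $n$, only $a^n$ and $b^n$ affect $\chi_{a^n}\Psi$ at $x$, and the $j$th coordinate realizes both maximum norms. By \eqref{m} and $\varphi'(m)=-1$,
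\[
\frac{f_{a^n}(x)}{\eps_n}\to\tfrac5{12}-|y-a|^2-\tfrac s2-\tau,\qquad
\frac{f_{b^n}(x)}{\eps_n}\to\tfrac5{12}-|y-b|^2-\tfrac s2+\tau .
\]
This remains true when $s$ is infinite, because $b_j^n-a_j^n\to1$. In all cases the difference of the two quotients tends to $-2\tau'$, where $\tau'=\tau+(|y-a|^2-|y-b|^2)/2$.

With $g=g_{ab}(y)$, the two limits are $-g/2-\tau'$ and $-g/2+\tau'$. Therefore
\[
\frac{\Psi(x)}{\eps_n}\to\Bigl(\frac{|g|}2-|\tau'|\Bigr)_+,\qquad
\chi_{a^n}(x)\to\chi(\tau'):=\frac{\omega(-2\tau')}{\omega(-2\tau')+\omega(2\tau')} .
\]
Since $\chi(\tau')+\chi(-\tau')=1$,
\begin{equation}\label{line}
\int\chi(\tau')\Bigl(\frac{|g|}2-|\tau'|\Bigr)_+d\tau'=\frac{g^2}8 .
\end{equation}
If $(y,\tau)$ is restricted to compact sets, the regions belonging to different $b$ are disjoint for large $n$. Apply Fatou's lemma with $dx=\eps_n\,dy\,d\tau$, and then exhaust the compact sets. This proves the lemma. \qed

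\section{Proof of Lemma~\ref{lem_exp}}\label{appB}

We remove the slide by a change of variables, and then treat the contacts and their edges separately. Functions belonging to the point $b+u_b$ are indexed by $b$. The number $\delta_0$ is decreased as needed, independently of $\eps$.

\emph{1. Change of variables.} For each column $\Gamma$ that meets $S_a$, choose a smooth function $\psi_\Gamma$ with bounded derivatives. It equals $1$ within distance $1/10$ of the faces between consecutive cubes of $\Gamma$, and $0$ beyond distance $1/5$ from them. Let $t_\Gamma$ be the value of $t$ on $\Gamma$, and put
\[
T(x)=x+\sum_\Gamma\psi_\Gamma(x)t_\Gamma .
\]
For small $\delta_0$ this is a diffeomorphism. For $b\in S_a$ we claim that
\begin{equation}\label{rigid}
(Tx-b-t_b)_j=(x-b)_j\quad\text{if $x$ is within $1/10$ of a face of $Q_b$ with normal $e_j$.}
\end{equation}
If $b$ lies in a $j$-column, the cutoff of that column equals $1$ at $x$, and those of the other $j$-columns vanish. Otherwise $(t_b)_j=0$ and $x_j$ is within $1/10$ of $\Z+\frac12$, so the cutoffs of all $j$-columns vanish. This proves \eqref{rigid}. It follows that $|Tx-b-t_b|_\infty=|x-b|_\infty$ within $1/20$ of $\partial Q_b$, and that $T(Q_b)=Q_b+t_b$.

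Define
\[
\phi_{b,j}(x,z)=\eps^{-1}\varphi\bigl((Tx-b-u_b)_j^2+\eps|Tx-b-u_b|^2\bigr),\qquad\phi_b=\min_j\phi_{b,j}=\eps^{-1}f_b(Tx).
\]
Then
\[
E_a(u)=\eps^{-1}\int I(x,z)\,dx,\qquad I=\chi_a(Tx)\Bigl(\sum_b(\phi_b)_+-\max_b\phi_b\Bigr)\det T'(x).
\]
Since the cubes cover space, $\max_b\phi_b\ge-C$ on the relevant region. Hence there is a constant $M\ge10$ such that
\begin{itemize}
\item $\phi_b>0$ when $|x-b|_\infty<\frac12-M\eps$;
\item $\phi_b<\min(0,\max_{b'}\phi_{b'})-2$ when $|x-b|_\infty>\frac12+M\eps$.
\end{itemize}
In the second case $b$ has no effect on $I$. Consequently $I=0$ unless $x$ is within $M\eps$ of $\partial Q_a$.

For such $x$, call the pair $(b,j)$ \emph{active} if $|x-b|_\infty\le\frac12+M\eps$ and $|x_j-b_j|\ge\frac12-2M\eps$. Its \emph{outer normal} is $\mathrm{sign}(x_j-b_j)e_j$. These notions do not depend on $z$. The point $x$ has depth at most $M\eps$ in every cube, so only active pairs enter $I$. By \eqref{rigid}, each active $\phi_{b,j}$ is bounded together with its first two derivatives in $z$, uniformly in $x$ and $\eps$.

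\emph{2. The contacts.} Let $b\sim a$, say with $b_j=a_j+1$. Consider the box of points $x=y+\eps\tau e_j$, where $|\tau|\le M$ and $y\in F_{ab}$ is farther than $2M\eps$ from the edges of $F_{ab}$. Only $(a,j)$ and $(b,j)$ are active there. By \eqref{m} and \eqref{rigid},
\begin{align*}
\phi_a&=\tfrac5{12}-|Ty-a-t_a|^2+(w_a)_j-\tau+O(\eps),\\
\phi_b&=\tfrac5{12}-|Ty-b-t_b|^2-(w_b)_j+\tau+O(\eps).
\end{align*}
The errors are $O(\eps)$ in the $C^3$ norm in $(\tau,z)$.

By the implicit function theorem, $\phi_a$, $\phi_b$ and $\phi_a-\phi_b$ have unique zeros $\tau_a,\tau_b,\tau_0$ in $(-M,M)$. These are within $O(\eps)$, in the $C^2$ norm in $z$, of the zeros of the leading terms. Also $\chi_a$ is a fixed smooth function of $\phi_a-\phi_b$. Both for a gap ($\tau_a\le\tau_0\le\tau_b$) and for an overlap ($\tau_b\le\tau_0\le\tau_a$), we have, with oriented integrals,
\[
\int_{-M}^MI\,d\tau=\int_{\tau_0}^{\tau_a}\chi_a\phi_a\det T'\,d\tau+\int_{\tau_b}^{\tau_0}\chi_a\phi_b\det T'\,d\tau .
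\]
By \eqref{line}, this equals $\frac18g_{ab}(Ty)^2\det T'(y)+O(\eps)$ in the $C^2$ norm in $z$. Here $g_{ab}$ refers to the tiling $\{b+t_b\}$ and to $s=s_{ab}$.

By \eqref{rigid}, $\det T'(y)$ is the Jacobian of $T$ as a map from $F_{ab}$ onto the moved contact. The omitted margin of $F_{ab}$ has area $O(\eps)$. So the boxes contribute $\sum_bP^t_{ab}(s_{ab})$ to $E_a(u)$, plus a function of $z$ with $C^2$ norm $O(\eps)$. This has the required form.

\emph{3. The edges.} Let $G$ be the part of the $M\eps$-neighborhood of $\partial Q_a$ outside the boxes. It is covered by $O(1/\eps)$ cubes of side $\eps$, so $\lambda(G)=O(\eps^2)$. For $0<\rho\le1$, let $G_\rho$ be the set of $x\in G$ for which one of the following holds at $z=0$:
\begin{itemize}
\item[(1)] $|\phi_{b,j}|\le\rho$ for an active pair;
\item[(2)] $|\phi_{b,j}-\phi_{b',k}|\le\rho$ for two active pairs with different outer normals;
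\item[(3)] $\phi_b$ and $\phi_{b'}$ are both within $\rho$ of the maximum over all sites, for some $b\ne b'$.
\end{itemize}
We claim that
\begin{equation}\label{margin}
\lambda(G_\rho)\le C\eps^2\rho .
\end{equation}

At $z=0$, the gradient in $x$ of an active $\eps\phi_{b,j}$ is minus its outer normal, up to $O(\eps)$. So (1) and (2) cut out volume $O(\eps^3\rho)$ from each of the small cubes, as required.

It remains to consider (3) when the minimizing pairs for $b$ and $b'$ have the same outer normal $\pm e_j$. Then $b_j=b'_j$ and
\begin{equation}\label{bisector}
\bigl||x-b|^2-|x-b'|^2\bigr|\le C\rho .
\end{equation}
The cubes $Q_b$ and $Q_{b'}$ touch, so $|b_k-b_k'|=1$ for some $k\ne j$. The pair $(x_j,x_k)$ is thus confined to a set of area $O(\eps^2)$. Let $i$ be the third index. If $b_i\ne b_i'$, then for each $(x_j,x_k)$ the inequality \eqref{bisector} confines $x_i$ to an interval of length $O(\rho)$. This gives the bound.

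If $b_i=b_i'$, then $b$ and $b'$ are consecutive sites of a $k$-column. Put
\[
\xi=|x_j-b_j|-\tfrac12,\qquad\eta=\bigl|x_k-\tfrac12(b_k+b_k')\bigr| .
\]
Since $j$ is a minimizing index for both sites, $\xi\ge\eta$. Suppose $\xi>0$. Then $x$ lies outside the cubes of all $k$-columns. It therefore lies in a cube $Q_{b''}$ with $b_k''\in\Z$, and necessarily $b_k''=\frac12(b_k+b_k')$. Using $(\frac12+\xi)^2+(\frac12-\eta)^2\ge\frac12+\eta^2$, we find
\[
\|x-b''\|^2\le\tfrac14+\eps(\tfrac12+\eta^2),\qquad\|x-b\|^2\ge\tfrac14+\xi+\eps(\tfrac12+\eta^2).
\]
Condition (3) now forces $\eta\le\xi\le C\eps\rho$. This set has volume $O(\eps^2\rho^2)$, and \eqref{margin} is proved.

For $x\in G$ the function $I(x,\cdot)$ is bounded and Lipschitz, uniformly in $x$ and $\eps$. Suppose $x\notin G_{C|z|}$, with $C$ large. Along the segment from $0$ to $z$, the signs of the relevant $\phi_b$, their minimizing indices, and the maximizing site then stay the same. So $I$ has bounded second derivatives on that segment. By \eqref{margin}, $\nabla_zI(x,0)$ exists for almost every $x$, and
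\[
\bigl|I(x,z)-I(x,0)-\nabla_zI(x,0)\cdot z\bigr|\le C|z|^2+C|z|\,1_{G_{C|z|}}(x).
\]
Integrate over $G$, use \eqref{margin}, and divide by $\eps$. The contribution of $G$ to $E_a(u)$ is an affine function of $z$ with coefficients $O(\eps)$, plus $O(\eps|z|^2)$. \qed

\section{Proof of Theorem~\ref{thm_main}(iii)}\label{appC}

\emph{1. Volumes.} By symmetry it suffices to study $V_0$ in the positive octant. There a site with nonnegative coordinates is at least as close as its mirror images. Also, $V_0$ differs from $Q_0$ only within $O(\eps)$ of $\partial Q_0$. We discard $O(\eps)$-neighborhoods of the vertices of $[0,\frac12]^3$, at a cost $O(\eps^3)$. The remaining competitors of $0$ are
\[
b^1=(1,0,\tfrac12),\qquad b^2=(\tfrac12,1,0),\qquad b^3=(0,\tfrac12,1).
\]

Near the face $x_1=\frac12$, and away from the edges of the contact, the condition $\|x\|\le\|x-b^1\|$ is exactly
\[
x_1\le\tfrac12+k(\tfrac14-x_3),\qquad k=\frac\eps{2(1+\eps)} .
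\]
Let $\Pi$ be the part of the octant defined by this inequality and its two cyclic images. The displacement $k(\frac14-x_3)$ has integral zero over the face of $[0,\frac12]^3$. Along the edge $x_1=x_2=\frac12$, the second-order correction to the volume is the integral of the product of the two displacements. This product is $-\frac14k^2(\frac14-x_3)$, whose integral is also zero. Hence $\lambda(\Pi)=\frac18+O(\eps^3)$.

The cell differs from $\Pi$ along two segments and their cyclic images. In the rescaled inequalities below we omit errors $O(\eps)$, which change the volume by $O(\eps^3)$.

Along $x_1=\frac12$, $x_3=0$, write $x_1=\frac12+\eps\xi$ and $x_3=\eps\eta$ with $\eta\ge0$. The comparison with $b^1$ becomes $\xi+\min(\xi,\eta)\le\frac14$, whereas $\Pi$ is given by $\xi\le\frac18$. So $V_0$ gains a right triangle with legs $\frac18$. The segment has length $\frac12$, and the volume gained is $\eps^2/256$.

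Along $x_1=x_2=\frac12$, write $x_1=\frac12+\eps\xi$ and $x_2=\frac12+\eps\eta$. The comparisons with $b^1$ and $b^2$ become
\[
\max(\xi,\eta)-\max(-\xi,\eta)\le\tfrac14-x_3,\qquad\max(\xi,\eta)+\eta\le-\tfrac14 .
\]
The second forces $\xi+\eta<0$. Since $x_3\le\frac12$, the two together are equivalent to
\[
\xi\le\tfrac12(\tfrac14-x_3),\qquad\eta\le-\tfrac18,\qquad\xi+\eta\le-\tfrac14 .
\]
The first two of these describe $\Pi$. The third removes a right triangle with legs $\frac12(\frac12-x_3)$. The volume lost is
\[
\eps^2\int_0^{1/2}\tfrac18(\tfrac12-x_3)^2dx_3=\frac{\eps^2}{192}.
\]

Each kind of segment occurs three times in each of the eight octants. Therefore
\[
v_A=1+24\Bigl(\frac1{256}-\frac1{192}\Bigr)\eps^2+O(\eps^3)=1-\frac{\eps^2}{32}+O(\eps^3).
\]
The formula for $v_B$ follows from $v_A+3v_B=4$.

\emph{2. Distortions.} By the definition of $f_a$,
\[
\int_{V_a}\|x-a\|^rdx=m^{r/2}\lambda(V_a)-\nu\beta+\nu\int\bigl((f_a)_+-f_a1_{V_a}\bigr)\,d\lambda .
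\]
The last integrand is $O(\eps)$ and is supported within $M\eps$ of $\partial Q_a$. Use the decomposition of Appendix~\ref{appB} with $z=0$. The set $G$ contributes $O(\eps^3)$. Each normal line of a box contributes
\[
\eps^2\int_{\tau_0}^{\tau_a}\phi_a\,d\tau=\tfrac18\eps^2g_{ab}(y)^2+O(\eps^3).
\]
So the last integral equals $\eps^2E_*+O(\eps^3)$ for both types of site. Consequently
\[
D_B-D_A=m^{r/2}(v_B-v_A)+O(\eps^3)=\frac{\eps^2}{24\cdot2^r}+O(\eps^3).
\]
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AyIa26} A.~D. Ayd{\i}n and M. Iacobelli, ``Local crystallization in three-dimensional quantization,'' arXiv:2610.28547, 2026.

\bibitem{BaSl83} E.~S. Barnes and N.~J.~A. Sloane, ``The optimal lattice quantizer in three dimensions,'' \emph{SIAM J. Algebraic Discrete Methods}, vol.~4, pp.~30--41, 1983.

\bibitem{BJM11} G. Bouchitt\'e, C. Jimenez, and R. Mahadevan, ``Asymptotic analysis of a class of optimal location problems,'' \emph{J. Math. Pures Appl.}, vol.~95, pp.~382--419, 2011.

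\bibitem{BCR26} D.~P. Bourne, F. Cagnetti, and S.~M. Roper, ``Optimality of the BCC lattice among 3D lattice quantizers,'' arXiv:2610.39705, 2026.

\bibitem{BoCr21} D.~P. Bourne and R. Cristoferi, ``Asymptotic optimality of the triangular lattice for a class of optimal location problems,'' \emph{Comm. Math. Phys.}, vol.~387, pp.~1549--1602, 2021.

\bibitem{BPT14} D.~P. Bourne, M.~A. Peletier, and F. Theil, ``Optimality of the triangular lattice for a particle system with Wasserstein interaction,'' \emph{Comm. Math. Phys.}, vol.~329, pp.~117--140, 2014.

\bibitem{BuWi82} J.~A. Bucklew and G.~L. Wise, ``Multidimensional asymptotic quantization theory with $r$th power distortion measures,'' \emph{IEEE Trans. Inform. Theory}, vol.~28, pp.~239--247, 1982.

\bibitem{CBG08} J.~H. Conway, H. Burgiel, and C. Goodman-Strauss, \emph{The Symmetries of Things}. A K Peters, 2008.

\bibitem{Fej59} L. Fejes T\'oth, ``Sur la repr\'esentation d'une population infinie par un nombre fini d'\'el\'ements,'' \emph{Acta Math. Acad. Sci. Hungar.}, vol.~10, pp.~299--304, 1959.

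\bibitem{Ger79} A. Gersho, ``Asymptotically optimal block quantization,'' \emph{IEEE Trans. Inform. Theory}, vol.~25, pp.~373--380, 1979.

\bibitem{GrLu00} S. Graf and H. Luschgy, \emph{Foundations of Quantization for Probability Distributions}. Lecture Notes in Math.\ 1730, Springer, 2000.

\bibitem{GLP12} S. Graf, H. Luschgy, and G. Pag\`es, ``The local quantization behavior of absolutely continuous probabilities,'' \emph{Ann. Probab.}, vol.~40, pp.~1795--1828, 2012.

\bibitem{GLL02} R.~M. Gray, T. Linder, and J. Li, ``A Lagrangian formulation of Zador's entropy-constrained quantization theorem,'' \emph{IEEE Trans. Inform. Theory}, vol.~48, pp.~695--707, 2002.

\bibitem{GrNe98} R.~M. Gray and D.~L. Neuhoff, ``Quantization,'' \emph{IEEE Trans. Inform. Theory}, vol.~44, pp.~2325--2383, 1998.

\bibitem{KaNe01} N. Kashyap and D.~L. Neuhoff, ``On quantization with the Weaire--Phelan partition,'' \emph{IEEE Trans. Inform. Theory}, vol.~47, pp.~2538--2543, 2001.

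\bibitem{KrLi11} W. Kreitmeier and T. Linder, ``High-resolution scalar quantization with R\'enyi entropy constraint,'' \emph{IEEE Trans. Inform. Theory}, vol.~57, 2011; arXiv:1008.1744.

\bibitem{Luo26} S. Luo, ``The BCC lattice is the optimal 3D lattice quantizer for all $p\ge1$,'' arXiv:2611.09523, 2026.

\bibitem{LuXi26} S. Luo and B. Xie, ``On sharp stability of the BCC quantizer,'' arXiv:2610.26553, 2026.

\bibitem{PoRo69} E.~C. Posner and E.~R. Rodemich, ``Differential entropy and tiling,'' \emph{J. Statist. Phys.}, vol.~1, pp.~57--69, 1969.

\bibitem{Rog64} C.~A. Rogers, \emph{Packing and Covering}. Cambridge University Press, 1964.

\bibitem{The06} F. Theil, ``A proof of crystallization in two dimensions,'' \emph{Comm. Math. Phys.}, vol.~262, pp.~209--236, 2006.

\bibitem{WePh94} D. Weaire and R. Phelan, ``A counter-example to Kelvin's conjecture on minimal surfaces,'' \emph{Phil. Mag. Lett.}, vol.~69, pp.~107--110, 1994.

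\bibitem{Zad63} P.~L. Zador, \emph{Development and Evaluation of Procedures for Quantizing Multivariate Distributions}. Ph.D. thesis, Stanford University, 1963.

\end{thebibliography}

\end{document}
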